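\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Absolute minimizers and the Aronsson equation\\ for Lipschitz Hamiltonians of contact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every absolute minimizer of $\esssup H(x,u,Du)$ is a viscosity solution of the Aronsson equation, assuming only that $H$ is locally Lipschitz and quasiconvex in the gradient. This settles in particular the case of $C^1$ quasiconvex Hamiltonians that depend on the unknown. The result holds for derivatives along arbitrary Lipschitz vector fields, and it fails if Lipschitz continuity is weakened to H\"older continuity.
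\end{abstract}

\section{Introduction}

The calculus of variations in $L^\infty$ goes back to the work of Gunnar Aronsson in the 1960s (see \cite{Aronsson1} and \cite{Aronsson2}). Its object is the functional
\[
\esssup_{x\in V}H(x,u(x),Du(x)),
\]
where $H=H(x,z,p)$ is a given Hamiltonian. A function which minimizes it on every subdomain $V$, among the functions with the same values on $\partial V$, is called an \emph{absolute minimizer}. The role of the Euler--Lagrange equation is played by the \emph{Aronsson equation}
\begin{equation}\label{eq:aronsson}
H_p(x,u,Du)\cdot D\big(H(x,u,Du)\big)=0,
\end{equation}
which says that the energy is constant along characteristics. Absolute minimizers need not be of class $C^2$, so \eqref{eq:aronsson} is understood in the viscosity sense. The natural convexity condition is \emph{quasiconvexity}, that is, convexity of the sublevel sets of $H(x,z,\cdot)$. We are concerned with the following problem.

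\medskip

{\em Let $H(x,z,p)$ be quasiconvex in $p$. Is every absolute minimizer a viscosity solution of \eqref{eq:aronsson} when $H$ is of class $C^1$? Does this remain true when $H$ is only Lipschitz, so that the coefficients of \eqref{eq:aronsson} are bounded and measurable?}

\medskip

Both the dependence on $z$ and the lack of smoothness occur in basic examples:
\begin{itemize}
\item[--] The Hamiltonian $|p|$ gives optimal Lipschitz extensions and tug-of-war games \cite{Jensen,PSSW}. A general norm, or a Riemannian metric with Lipschitz coefficients, gives a Hamiltonian which is only Lipschitz.
\item[--] A bias or a running cost in the game leads to the Aronsson equations of $|p|+\beta z$ and $\frac12|p|^2-\beta z$, see \cite{PPS,Yu2}. The Hamilton--Jacobi equations $H(x,u,Du)=\lambda$ are then of contact type, and adding a constant to a function changes its energy.
\item[--] The Hamiltonians of optimal control are suprema over the controls, and they are usually neither differentiable nor coercive \cite{Soravia1,Soravia2}.
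\end{itemize}

Jensen \cite{Jensen} derived \eqref{eq:aronsson} for $H=|p|^2$. Barron, Jensen and Wang \cite{BJW} treated Hamiltonians $H(x,z,p)$ of class $C^2$, and Crandall \cite{Crandall} gave a proof for all quasiconvex $H\in C^2$. His competitors are classical solutions of Hamilton--Jacobi equations, which is why two derivatives are needed. Crandall, Wang and Yu \cite{CWY} reached the class $C^1$ under an additional structural hypothesis, namely independence of $z$ or convexity in $p$.

For derivatives along vector fields, after \cite{BC,Wang}, there are two results. Wang and Yu \cite{WY} allow $C^1$ Hamiltonians, independent of $z$, and smooth H\"ormander vector fields. Pinamonti, Verzellesi and Wang \cite{PVW} allow dependence on $z$, but they need a $C^2$ Hamiltonian and $C^2$ vector fields with a continuous Carnot--Carath\'eodory distance.

Below $C^1$, Armstrong, Crandall, Julin and Smart \cite[Appendix A]{ACJS} obtained a multivalued form of \eqref{eq:aronsson} for convex coercive $H=H(p)$. Soravia \cite{Soravia1,Soravia2} studied nonsmooth Hamiltonians $H(x,p)$ of control type, which are again convex in $p$ and independent of $z$. As far as we know, both questions above have remained open.

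In this paper we answer both of them affirmatively. Let $\Omega\subset\R^n$ be open, and let $\sigma:\Omega\to\R^{m\times n}$ and $f=f(x,z,\omega):\Omega\times\R\times\R^m\to\R$. Our standing assumptions are:
\begin{enumerate}[(H1)]
\item $\sigma$ is locally Lipschitz.
\item $f$ is locally Lipschitz.
\item $f(x,z,\cdot)$ is quasiconvex for all $(x,z)\in\Omega\times\R$.
\end{enumerate}
The rows $\sigma_j$ of $\sigma$ define vector fields $X_j$, which act on continuous functions in the sense of distributions by $X_jv=\dv(v\sigma_j)-v\dv\sigma_j$. Thus $Xv=\sigma Dv$ if $v$ is locally Lipschitz. The associated Hamiltonian
\[
H(x,z,p)=f(x,z,\sigma(x)p)
\]
is locally Lipschitz, and quasiconvex in $p$. The Euclidean case is $\sigma=I$, $H=f$.

We denote by $W_X$ the space of continuous functions $v$ with $Xv\in L^\infty_{\rm loc}$, and we set
\[
E(v,V)=\esssup_{x\in V}f(x,v(x),Xv(x)).
\]
We call $u\in W_X(\Omega)$ an \emph{absolute minimizer} if $E(u,V)\leqslant E(v,V)$ whenever $V\Subset\Omega$ is open, $v$ belongs to $W_X$ in a neighborhood of $\overline V$, and $v=u$ on $\partial V$.

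\begin{remark}
We assume neither coercivity, nor monotonicity in $z$, nor any connectivity condition on the vector fields. The usual definitions of absolute minimizer admit more competitors than ours, so our results apply to them as well.
\end{remark}

Let $M$ be a symmetric matrix. At the points where $H$ is differentiable, hence almost everywhere, the Aronsson operator is given by
\[
\A(x,z,p,M)=H_p\cdot\big(H_x+H_z\,p+MH_p\big).
\]
Its essential envelopes
\[
\A^*(x,z,p,M)=\lim_{r\to0^+}\esssup_{B_r(x,z,p)}\A(\cdot,M),\qquad
\A_*(x,z,p,M)=\lim_{r\to0^+}\essinf_{B_r(x,z,p)}\A(\cdot,M)
\]
are finite everywhere. As is customary for discontinuous equations \cite{CIL}, we call $u\in C(\Omega)$ a \emph{viscosity solution} of \eqref{eq:aronsson} if, for every $\varphi\in C^2$,
\begin{equation}\label{eq:viscosity}
\begin{aligned}
\A^*(x_0,u(x_0),D\varphi(x_0),D^2\varphi(x_0))&\geqslant0&&\text{at each local maximum point $x_0$ of $u-\varphi$},\\
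\A_*(x_0,u(x_0),D\varphi(x_0),D^2\varphi(x_0))&\leqslant0&&\text{at each local minimum point $x_0$ of $u-\varphi$}.
\end{aligned}
\end{equation}
If $H\in C^1$, then $\A^*=\A_*=\A$ and this is the standard definition.

Our main result, Theorem \ref{thm:lipschitz} below, states that \emph{under} (H1)--(H3) \emph{every absolute minimizer satisfies \eqref{eq:viscosity}}. When $f\in C^1$, Theorem \ref{thm:C1} gives the equation for the intrinsic test functions of the vector fields.

Unlike \cite{Crandall,PVW}, we do not solve any Hamilton--Jacobi equation. For $f\in C^1$ we add to the test function an explicit function of its own energy density. For Lipschitz $H$ this density is too rough. We then move to a generic nearby contact point, and we read the failure of \eqref{eq:viscosity} as a first order differential inequality \emph{for the Hamiltonian itself}. Quasiconvexity makes this inequality stable under blow-up, and for the blow-up an explicit competitor is again available.

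Section 2 contains a comparison lemma for absolute minimizers. The two theorems are proved in Section 3. In Section 4 we discuss generalized gradients and the sharpness of the assumptions. The classical results we use are stated in the Appendix.

\section{Comparison with strict subsolutions}

The facts in this section are known under stronger assumptions on the vector fields (see \cite{Crandall,Wang,PVW}), and we include their short proofs. We denote by $C^1_X$ the space of continuous functions $v$ with $Xv$ continuous, and by $C^2_X$ the space of those $v\in C^1_X$ with $X_jv\in C^1_X$ for all $j$. Notice that $C^1\subset C^1_X$, and that $C^2\subset C^2_X$ if $\sigma\in C^1$. We write $v^\varepsilon=v*\varrho_\varepsilon$ for the standard mollification. The first lemma is a form of Friedrichs' commutator lemma.

\begin{lemma}\label{lem:friedrichs}
If $v\in W_X$, then $X(v^\varepsilon)-(Xv)^\varepsilon\to0$ locally uniformly as $\varepsilon\to0^+$. If $v_1,\dots,v_l\in W_X$ and $\Phi$ is of class $C^1$ near the range of $\mathbf v=(v_1,\dots,v_l)$, then $\Phi(\mathbf v)\in W_X$ and $X(\Phi(\mathbf v))=\sum_i\partial_i\Phi(\mathbf v)Xv_i$.
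\end{lemma}

\begin{proof}
By the definition of $X_jv$, we have $X_j(v^\varepsilon)(x)-(X_jv)^\varepsilon(x)=\int v(y)K_\varepsilon(x,y)\,dy$ with
\[
K_\varepsilon(x,y)=(\sigma_j(x)-\sigma_j(y))\cdot D\varrho_\varepsilon(x-y)+\dv\sigma_j(y)\,\varrho_\varepsilon(x-y).
\]
Taking $v\equiv1$ shows that $\int K_\varepsilon(x,y)\,dy=0$, so we may replace $v(y)$ by $v(y)-v(x)$. The kernel vanishes for $|x-y|>\varepsilon$, and by (H1) the integral $\int|K_\varepsilon(x,y)|\,dy$ is bounded independently of $\varepsilon$, locally uniformly in $x$. The first assertion now follows from the continuity of $v$.

Consequently $X(v_i^\varepsilon)\to Xv_i$ almost everywhere and locally boundedly. We obtain the second assertion by passing to the limit, in the sense of distributions, in the chain rule for $\Phi(\mathbf v^\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $u\in W_X(\Omega)$, let $V\Subset\Omega$ be open and let $x_0\in V$. If $\varphi$ is of class $C^1_X$ near $x_0$ and $u-\varphi$ has a local maximum at $x_0$, then
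\[
f(x_0,u(x_0),X\varphi(x_0))\leqslant E(u,V).
\]
\end{lemma}

\begin{proof}
Set $\lambda=E(u,V)$, $\omega_0=X\varphi(x_0)$ and $R=\|Xu\|_{L^\infty(V)}$, and suppose that the inequality fails. Then $\omega_0$ lies outside the set
\[
Z=\{\omega:\ |\omega|\leqslant R,\ f(x_0,u(x_0),\omega)\leqslant\lambda\},
\]
which is compact and, by (H3), convex. Hence there are a unit vector $e$ and $\kappa>0$ such that $e\cdot(\omega-\omega_0)>2\kappa$ on $Z$. The compact set $\{|\omega|\leqslant R,\ e\cdot(\omega-\omega_0)\leqslant2\kappa\}$ does not meet $Z$. By continuity, $f(x,u(x),\cdot)>\lambda$ on this set for all $x$ near $x_0$. It follows that $e\cdot(Xu-\omega_0)>2\kappa$ almost everywhere near $x_0$.

Thus $w=u-\varphi-|x-x_0|^2$ satisfies $e\cdot Xw\geqslant\kappa$ almost everywhere near $x_0$. By Lemma \ref{lem:friedrichs}, $e\cdot X(w^\varepsilon)\geqslant\kappa/2$ in a fixed small ball centered at $x_0$, for all small $\varepsilon$. But $w$ has a strict local maximum at $x_0$. So $w^\varepsilon$ has a local maximum inside that ball, and there $X(w^\varepsilon)=\sigma Dw^\varepsilon=0$. This is a contradiction.
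\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $u$ be an absolute minimizer, let $\varphi$ be of class $C^1_X$ near $x_0$, and suppose that $u-\varphi$ has a local maximum at $x_0$. Let $B_r(x_0)\Subset\Omega$, and let $\psi$ belong to $W_X$ near $\overline B_r(x_0)$, with
\[
\psi(x_0)<u(x_0),\qquad\psi\geqslant u\quad\text{on }\partial B_r(x_0).
\]
Then, with $V=\{x\in B_r(x_0):u(x)>\psi(x)\}$, we have $E(\psi,V)\geqslant f(x_0,u(x_0),X\varphi(x_0))$.
\end{lemma}

\begin{proof}
The set $V$ is open, it contains $x_0$, and $u=\psi$ on $\partial V$. Hence $E(u,V)\leqslant E(\psi,V)$, and Lemma \ref{lem:touch} applies.
\end{proof}

\begin{remark}\label{rem:symmetry}
If $u$ is an absolute minimizer for $f$, then $-u$ is an absolute minimizer for $f(x,-z,-\omega)$. The Aronsson operator of the latter is $-\A(x,-z,-p,-M)$. For this reason we only need to consider local maxima of $u-\varphi$ in what follows.
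\end{remark}

\section{Necessary conditions for absolute minimizers}

\subsection{Hamiltonians of class $C^1$}

Suppose that $f\in C^1$. For $\varphi\in C^2_X$, Lemma \ref{lem:friedrichs} shows that
\[
\A_X[\varphi]=f_\omega(x,\varphi,X\varphi)\cdot X\big(f(x,\varphi,X\varphi)\big)
\]
is a continuous function. If $\sigma\in C^1$ and $\varphi\in C^2$, it coincides with $\A(x,\varphi,D\varphi,D^2\varphi)$.

\begin{theorem}\label{thm:C1}
Assume {\rm(H1)}, {\rm(H3)} and $f\in C^1$. Let $u$ be an absolute minimizer, and let $\varphi$ be of class $C^2_X$ near $x_0$, with $\varphi(x_0)=u(x_0)$. If $u-\varphi$ has a local maximum at $x_0$, then $\A_X[\varphi](x_0)\geqslant0$. If it has a local minimum at $x_0$, then $\A_X[\varphi](x_0)\leqslant0$.
\end{theorem}

\begin{proof}
Let $x_0$ be a local maximum point, and suppose that $\A_X[\varphi](x_0)=-2\theta<0$. Set
\[
\lambda=f(x_0,u(x_0),X\varphi(x_0)),\qquad\phi=\varphi+|x-x_0|^4,\qquad k=f(x,\phi,X\phi)-\lambda.
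\]
The difference $X\phi-X\varphi$ is locally Lipschitz, and its gradient is $O(|x-x_0|^2)$ almost everywhere. By Lemma \ref{lem:friedrichs}, $k\in W_X$, and the essential limit of $Xk$ at $x_0$ is the value of $X(f(x,\varphi,X\varphi))$ at $x_0$. Moreover $k(x_0)=0$. Since $f\in C^1$, the mean value theorem provides $\varepsilon,L>0$ such that
\begin{equation}\label{eq:meanvalue}
f(x,\phi+s,X\phi+tXk)\leqslant\lambda+k+L|s|-\theta t
\end{equation}
for almost all $x\in B_\varepsilon(x_0)$, all $|s|\leqslant\varepsilon$ and all $t\in[0,\varepsilon]$.

Let $0<r<\varepsilon$ be so small that $u\leqslant\varphi$ on $\overline B_r(x_0)$, and put $\mu=\max_{\overline B_r(x_0)}|k|$. As $\mu\to0$ with $r$, we can choose first $r$ and then $\delta>0$ so that
\[
\delta+\frac{2\mu}\theta\leqslant\varepsilon,\qquad\mu+\delta\leqslant\min\Big\{1,\frac\theta{2L}\Big\},\qquad\delta\mu+\delta^2\leqslant r^4.
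\]
With $k^+=\max\{k,0\}$, define
\[
\psi=\phi+s,\qquad s=\frac{(k^+)^2}\theta+\delta k-\delta^2.
\]
Then $\psi\in W_X$ and $X\psi=X\phi+tXk$, where $t=\delta+2k^+/\theta$. In $B_r(x_0)$ we have $\delta\leqslant t\leqslant\varepsilon$ and $|s|\leqslant(\mu+\delta)t\leqslant\varepsilon$. Hence \eqref{eq:meanvalue} gives, almost everywhere in $B_r(x_0)$,
\[
f(x,\psi,X\psi)\leqslant\lambda+k-\frac{\theta t}2=\lambda+k-k^+-\frac{\theta\delta}2\leqslant\lambda-\frac{\theta\delta}2.
\]
On the other hand, $\psi(x_0)=u(x_0)-\delta^2$, and $\psi\geqslant\varphi+r^4-\delta\mu-\delta^2\geqslant u$ on $\partial B_r(x_0)$. This contradicts Lemma \ref{lem:comparison}.
\end{proof}

\subsection{Lipschitz Hamiltonians}

We need two lemmas on the first order inequality
\begin{equation}\label{eq:transport}
\Gamma_p\cdot\Gamma_\xi\leqslant-\theta
\end{equation}
for a function $\Gamma(\xi,p)$ of $2n$ variables, where $\theta>0$ is a constant. The set $\{(g,c):c\cdot g\leqslant-\theta\}$ is not convex, so in general an almost everywhere solution of \eqref{eq:transport} is not a viscosity subsolution. The first lemma shows that quasiconvexity in $p$ removes this obstruction.

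\begin{lemma}\label{lem:viscosity}
Let $U,P\subset\R^n$ be open balls, and let $\Gamma:U\times P\to\R$ be Lipschitz and quasiconvex in $p$. If \eqref{eq:transport} holds almost everywhere, then it holds in the viscosity sense. That is, $c\cdot g\leqslant-\theta$ for every $(\xi_0,p_0)\in U\times P$ and every $(g,c)$ in the superdifferential $D^+\Gamma(\xi_0,p_0)$.
\end{lemma}

\begin{proof}
We first show that $c\neq0$. Let $L$ be a Lipschitz constant of $\Gamma$, so that $|\Gamma_p|\geqslant\theta/L$ almost everywhere. Let $C\subset P$ be a closed cube of side $\ell$ with edges parallel to the axes. On a segment, a continuous quasiconvex function is first nonincreasing and then nondecreasing, so its total variation is at most twice its oscillation. By Fubini's theorem, for almost all $\xi$,
\[
\frac\theta L\,\ell^n\leqslant\sum_{i=1}^n\int_C|\Gamma_{p_i}(\xi,p)|\,dp\leqslant2n\,\ell^{n-1}\osc_C\Gamma(\xi,\cdot).
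\]
By continuity,
\begin{equation}\label{eq:osc}
\osc_C\Gamma(\xi,\cdot)\geqslant\frac{\theta\ell}{2nL}\qquad\text{for all }\xi\in U.
\end{equation}
The set $\{p\in P:\Gamma(\xi_0,p)<\Gamma(\xi_0,p_0)\}$ is open and convex, and it does not contain $p_0$. It is therefore disjoint from some closed half-space having $p_0$ on its boundary. For every small $\ell$, this half-space contains a cube $C$ as above with a vertex at $p_0$. If $c=0$, then $0\leqslant\Gamma(\xi_0,\cdot)-\Gamma(\xi_0,p_0)\leqslant o(\ell)$ on $C$, contrary to \eqref{eq:osc}.

Next, let $(\xi_j,p_j)\to(\xi_0,p_0)$ be points at which $\Gamma$ is differentiable and \eqref{eq:transport} holds, and suppose that $D\Gamma(\xi_j,p_j)=(g_j,c_j)\to(g',c')$. Take any $\tau$ with $c\cdot\tau<0$. Since $(g,c)\in D^+\Gamma(\xi_0,p_0)$, there is $t>0$ with $\Gamma(\xi_0,p_0+t\tau)<\Gamma(\xi_0,p_0)$. Then $\Gamma(\xi_j,p_0+t\tau)<\Gamma(\xi_j,p_j)$ for large $j$, and quasiconvexity yields
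\[
c_j\cdot(p_0+t\tau-p_j)\leqslant0.
\]
In the limit, $c'\cdot\tau\leqslant0$. As $\tau$ is arbitrary in the half-space $\{c\cdot\tau<0\}$, we find $c'=ac$ for some $a\geqslant0$. Since $c'\cdot g'\leqslant-\theta$, the limit $(g',c')$ belongs to
\[
\mathcal C=\{(\tilde g,ac):\ \tilde g\in\R^n,\ a>0,\ c\cdot\tilde g+\theta/a\leqslant0\}.
\]
This set is convex, because $a\mapsto\theta/a$ is convex. By Proposition \ref{prop:classical}\,(c), $(g,c)$ is a convex combination of such limits. Hence $(g,c)\in\mathcal C$, with $a=1$, which is the assertion.
\end{proof}

The second lemma constructs the competitor for a model Hamiltonian. Given a symmetric nonnegative matrix $N$, we denote its range by $S$. We denote by $N^\dagger$ the symmetric matrix which inverts $N$ on $S$ and vanishes on $\ker N$. Then
\begin{equation}\label{eq:Q}
Q(\xi):=\inf_{\eta\in\R^n}\Big\{\eta\cdot\xi+\frac12\eta\cdot N\eta\Big\}=
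\begin{cases}-\frac12\,\xi\cdot N^\dagger\xi,&\xi\in S,\\-\infty,&\xi\notin S.\end{cases}
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $N$ be as above and let $\nu\in\R^n$. Let $\Gamma:\R^n\times\R^n\to\R$ be a Lipschitz function which satisfies \eqref{eq:transport} almost everywhere, and suppose that
\begin{equation}\label{eq:invariance}
\Gamma(0,0)=0,\qquad\Gamma(\xi-N\eta,p+\eta)=\Gamma(\xi,p)+\nu\cdot\eta\quad\text{for all }\xi,p,\eta\in\R^n.
\end{equation}
Then there exists $\Psi\in C^1(\R^n)$ such that
\begin{enumerate}[\rm(a)]
\item $\Psi(0)<0$;
\item $\Psi(\xi)>Q(\xi)$ if $|\xi|=1$;
\item $\Gamma(\xi,D\Psi(\xi))<0$ if $\xi\in S$ and $|\xi|\leqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $\Gamma$. We distinguish two cases.

Suppose that $\nu\notin S=(\ker N)^\perp$. Choose $\tau\in\ker N$ with $\nu\cdot\tau=-1$, and set
\[
\Psi(\xi)=|\xi|^2-\tfrac12+(3L+1)\,\tau\cdot\xi.
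\]
Since $\tau\cdot\xi=0$ on $S$ and $Q\leqslant0$, (a) and (b) hold. For $|\xi|\leqslant1$, \eqref{eq:invariance} with $\eta=(3L+1)\tau$ gives
\[
\Gamma(\xi,D\Psi(\xi))=\Gamma(\xi,2\xi)-(3L+1)\leqslant-1.
\]

Suppose now that $\nu=-N\tau$ for some $\tau\in\R^n$. Differentiating \eqref{eq:invariance} with respect to $\eta$, we get $\Gamma_p=N\Gamma_\xi+\nu=N(\Gamma_\xi-\tau)$ almost everywhere. Therefore
\[
\Gamma_p\cdot\tau=\Gamma_p\cdot\Gamma_\xi-(\Gamma_\xi-\tau)\cdot N(\Gamma_\xi-\tau)\leqslant-\theta\quad\text{a.e.},
\]
and so
\begin{equation}\label{eq:descent}
\Gamma(\xi,p+t\tau)\leqslant\Gamma(\xi,p)-\theta t\qquad\text{for all }\xi,p\in\R^n,\ t\geqslant0.
\end{equation}
Moreover, \eqref{eq:invariance} at the origin, with $\eta=-N^\dagger\xi$, shows that
\begin{equation}\label{eq:energy}
\Gamma(\xi,-N^\dagger\xi)=\tau\cdot\xi\qquad\text{for }\xi\in S.
\end{equation}
Set $\varepsilon=\theta/(4L^2)$ and $k(\xi)=\tau\cdot\xi+2L\varepsilon|\xi|$, and fix $\delta>0$ with $\delta(1+|\tau|)<\varepsilon$. Define
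\[
\Psi(\xi)=-\frac12\,\xi\cdot N^\dagger\xi+\varepsilon|\xi|^2+\frac{k^+(\xi)^2}\theta+\delta(\tau\cdot\xi-1).
\]
The function $(k^+)^2$ is of class $C^1$ away from the origin and positively homogeneous of degree two, so $\Psi\in C^1(\R^n)$. Properties (a) and (b) follow from the choice of $\delta$. Finally,
\[
D\Psi(\xi)=-N^\dagger\xi+e(\xi)+\Big(\delta+\frac{2k^+}\theta\Big)\tau,\qquad
|e(\xi)|\leqslant2\varepsilon|\xi|+\frac{4L\varepsilon k^+}\theta=2\varepsilon|\xi|+\frac{k^+}L.
\]
By \eqref{eq:descent} and \eqref{eq:energy}, for $\xi\in S$,
\[
\Gamma(\xi,D\Psi(\xi))\leqslant\tau\cdot\xi+L|e(\xi)|-\theta\delta-2k^+\leqslant k-k^+-\theta\delta\leqslant-\theta\delta.
\]
This proves (c).
\end{proof}

\begin{theorem}\label{thm:lipschitz}
Assume {\rm(H1)--(H3)}. Then every absolute minimizer is a viscosity solution of the Aronsson equation, in the sense of \eqref{eq:viscosity}.
\end{theorem}

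\begin{proof}
Let $u$ be an absolute minimizer. By Remark \ref{rem:symmetry}, it is enough to reach a contradiction from the assumption that $u-\varphi$ has a local maximum at $x_0$, for some $\varphi\in C^2$, while
\[
\A^*(x_0,u(x_0),D\varphi(x_0),D^2\varphi(x_0))<0.
\]
We may take $x_0=0$. The argument has four steps.

\medskip

\noindent\textbf{Step I: Subtracting the test function.} Since $DH$ is locally bounded, the above inequality persists when $D^2\varphi(0)$ is replaced by $M=D^2\varphi(0)+\varepsilon I$ with $\varepsilon>0$ small. Set
\[
\phi(x)=u(0)+D\varphi(0)\cdot x+\tfrac12\,x\cdot Mx,\qquad w=u-\phi,
\]
and
\[
G(x,z,p)=H(x,\phi(x)+z,D\phi(x)+p).
\]
Then $w(0)=0$, $w$ has a strict local maximum at $0$, and $G$ is quasiconvex in $p$. The change of variables which defines $G$ is a smooth diffeomorphism. At the points of differentiability of $G$, the chain rule gives
\[
G_p\cdot(G_x+G_z\,p)=\A(x,\phi(x)+z,D\phi(x)+p,M).
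\]
Hence there are $\theta,L,R>0$ such that $G$ is $L$-Lipschitz on $O=\{|x|<R,\ |z|<R,\ |p|<R\}$ and
\begin{equation}\label{eq:G}
G_p\cdot(G_x+G_z\,p)\leqslant-2\theta\qquad\text{a.e. in }O.
\end{equation}

\medskip

\noindent\textbf{Step II: A generic contact point.} We tilt $w$ by linear functions, as in Jensen's maximum principle (see \cite[Appendix]{CIL}). Fix $R_0\in(0,R)$ such that $-R<w<0$ on $\overline B_{R_0}\setminus\{0\}$. Consider the convex function
\[
F(q)=\max_{|x|\leqslant R_0}\{w(x)-q\cdot x\},\qquad q\in\R^n,
\]
and let $y(q)$ be a maximum point, say the first one in the lexicographic order. Then $-y(q)$ is a subgradient of $F$ at $q$. Since $F\geqslant0$ and $w<0$ on $\partial B_{R_0}$, there is $\rho\in(0,R)$ such that $|y(q)|<R_0$ for $|q|<\rho$. For these $q$ the point $(y(q),w(y(q)),q)$ lies in $O$, and we set
\[
h(q)=G\big(y(q),w(y(q)),q\big).
\]
By Proposition \ref{prop:classical}\,(a), for almost every $q$ there is a symmetric nonnegative matrix $N$ such that, as $\eta\to0$,
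\begin{align}
F(q+\eta)&=F(q)-y(q)\cdot\eta+\tfrac12\,\eta\cdot N\eta+o(|\eta|^2),\label{eq:F}\\
y(q+\eta)&=y(q)-N\eta+o(|\eta|).\label{eq:y}
\end{align}
The identity $w(y(q))=F(q)+q\cdot y(q)$ then gives
\begin{equation}\label{eq:z}
w(y(q+\eta))=w(y(q))-q\cdot N\eta+o(|\eta|).
\end{equation}
In particular $h(q+\eta)-h(q)=O(|\eta|)$ at almost every $q\in B_\rho$. By Proposition \ref{prop:classical}\,(b), $h$ is differentiable almost everywhere in $B_\rho$.

We fix $\bar q\in B_\rho$ at which $h$ is differentiable and \eqref{eq:F}--\eqref{eq:z} hold. From now on $N$ is the matrix associated with $\bar q$, and
\[
\bar y=y(\bar q),\qquad\bar z=w(\bar y),\qquad\lambda=h(\bar q),\qquad\nu=Dh(\bar q).
\]

\medskip

\noindent\textbf{Step III: Blow-up of the Hamiltonian.} For small $r>0$ and $|\xi|,|p|<r^{-1/2}$, define
\[
G_r(\xi,p)=\frac1r\Big\{G\big(\bar y+r\xi,\ \bar z+r\bar q\cdot\xi+r^2s_r,\ \bar q+rp\big)-\lambda\Big\}.
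\]
Here $s_r\in[0,1]$ is chosen, by Fubini's theorem, so that for almost all $(\xi,p)$ the function $G$ is differentiable and satisfies \eqref{eq:G} at the indicated point. For such $(\xi,p)$, and for $r$ small,
\[
(G_r)_p\cdot(G_r)_\xi=G_p\cdot\big(G_x+G_z(\bar q+rp)\big)-r\,G_z\,G_p\cdot p\leqslant-2\theta+L^2\sqrt r\leqslant-\theta.
\]
Since $G_r$ is quasiconvex in $p$, Lemma \ref{lem:viscosity} shows that it is a viscosity subsolution of \eqref{eq:transport}.

The functions $G_r$ have the common Lipschitz constant $L'=L(1+|\bar q|)$, and $|G_r(0,0)|\leqslant Lr$. Along some sequence $r_j\to0^+$ they converge, locally uniformly in $\R^n\times\R^n$, to an $L'$-Lipschitz function $G_0$. By Proposition \ref{prop:classical}\,(d), $G_0$ is a viscosity subsolution of \eqref{eq:transport}. For fixed $\eta$, \eqref{eq:y} and \eqref{eq:z} yield
\[
G_r(-N\eta,\eta)=\frac{h(\bar q+r\eta)-h(\bar q)}r+o(1)\qquad\text{as }r\to0^+.
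\]
Therefore
\begin{equation}\label{eq:plane}
G_0(-N\eta,\eta)=\nu\cdot\eta\qquad\text{for all }\eta\in\R^n.
\end{equation}
Now set
\[
\Gamma(\xi,p)=\sup_{\eta\in\R^n}\big\{G_0(\xi-N\eta,p+\eta)-\nu\cdot\eta\big\}.
\]
Each function in this supremum is an $L'$-Lipschitz viscosity subsolution of \eqref{eq:transport}, and by \eqref{eq:plane} it vanishes at $(0,0)$. Thus $\Gamma$ is finite and $L'$-Lipschitz, it satisfies \eqref{eq:invariance}, and $\Gamma\geqslant G_0$. By Proposition \ref{prop:classical}\,(d), $\Gamma$ is a viscosity subsolution of \eqref{eq:transport}, so it satisfies \eqref{eq:transport} almost everywhere.

Let $\Psi$ be the function given by Lemma \ref{lem:barrier}. By property (c) and compactness, there is $\kappa>0$ such that
\begin{equation}\label{eq:strict}
G_0(\xi,D\Psi(\xi))\leqslant-3\kappa\qquad\text{for }\xi\in S\cap\overline B_1.
\end{equation}

\medskip

\noindent\textbf{Step IV: The competitor.} For $0<r<R_0-|\bar y|$ and $|\xi|\leqslant1$, put
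\[
w_r(\xi)=\frac{w(\bar y+r\xi)-\bar z-r\bar q\cdot\xi}{r^2}.
\]
For every $\eta\in\R^n$, the definition of $F$ gives
\[
w(\bar y+r\xi)\leqslant F(\bar q+r\eta)+(\bar q+r\eta)\cdot(\bar y+r\xi).
\]
Using \eqref{eq:F} and $F(\bar q)=\bar z-\bar q\cdot\bar y$, we obtain, for each fixed $\eta$,
\begin{equation}\label{eq:upper}
w_r(\xi)\leqslant\eta\cdot\xi+\tfrac12\,\eta\cdot N\eta+o(1)\qquad\text{as }r\to0^+,\text{ uniformly for }|\xi|\leqslant1.
\end{equation}

Consider the compact sets $K_j=\{\xi\in\overline B_1:w_{r_j}(\xi)\geqslant\Psi(\xi)\}$. If $\xi$ is a cluster point of a sequence $\xi_j\in K_j$, then \eqref{eq:upper} and \eqref{eq:Q} imply that $\Psi(\xi)\leqslant Q(\xi)$. This forces $\xi\in S$ and, by Lemma \ref{lem:barrier}\,(b), $|\xi|<1$. In view of \eqref{eq:strict} we conclude that, for all large $j$,
\begin{equation}\label{eq:Kj}
K_j\subset B_1\qquad\text{and}\qquad G_0(\xi,D\Psi(\xi))\leqslant-2\kappa\quad\text{on }K_j.
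\end{equation}

Define the $C^1$ function
\[
\psi_j(x)=\phi(x)+\bar z+\bar q\cdot(x-\bar y)+r_j^2\,\Psi\Big(\frac{x-\bar y}{r_j}\Big).
\]
At $x=\bar y+r_j\xi$ we have $u(x)-\psi_j(x)=r_j^2\,(w_{r_j}(\xi)-\Psi(\xi))$. Hence $\psi_j(\bar y)<u(\bar y)$ by Lemma \ref{lem:barrier}\,(a), and $\psi_j>u$ on $\partial B_{r_j}(\bar y)$ by \eqref{eq:Kj}. Furthermore, uniformly for $|\xi|\leqslant1$,
\begin{align*}
f(x,\psi_j,X\psi_j)&=G\big(\bar y+r_j\xi,\ \bar z+r_j\bar q\cdot\xi+r_j^2\Psi(\xi),\ \bar q+r_jD\Psi(\xi)\big)\\
&=\lambda+r_j\,G_{r_j}(\xi,D\Psi(\xi))+O(r_j^2)\\
&=\lambda+r_j\big\{G_0(\xi,D\Psi(\xi))+o(1)\big\}.
\end{align*}
The set $V_j=\{x\in B_{r_j}(\bar y):u(x)>\psi_j(x)\}$ is contained in $\bar y+r_jK_j$. By \eqref{eq:Kj}, for large $j$,
\[
E(\psi_j,V_j)\leqslant\lambda-\kappa r_j.
\]
On the other hand, $u-(\phi+\bar q\cdot x)$ has a local maximum at $\bar y$, and
\[
H(\bar y,u(\bar y),D\phi(\bar y)+\bar q)=G(\bar y,\bar z,\bar q)=\lambda.
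\]
Lemma \ref{lem:comparison} therefore gives $E(\psi_j,V_j)\geqslant\lambda$. This contradiction proves the theorem.
\end{proof}

\section{Concluding remarks}

\subsection{The equation in terms of generalized gradients}

Let $\partial H$ denote Clarke's generalized gradient of $H$ with respect to $(x,z,p)$.

\begin{corollary}\label{cor:clarke}
Assume {\rm(H1)--(H3)}. Let $u$ be an absolute minimizer, let $\varphi\in C^2$, and suppose that $u-\varphi$ has a local maximum at $x_0$. Then there exists $(a,b,c)\in\partial H(x_0,u(x_0),D\varphi(x_0))$ such that
\[
c\cdot\big(a+b\,D\varphi(x_0)+D^2\varphi(x_0)\,c\big)\geqslant0.
\]
At a local minimum the same holds with the opposite inequality.
\end{corollary}

\begin{proof}
The value of $\A^*$ in \eqref{eq:viscosity} is the limit of $\A$ along a sequence of points of differentiability of $H$ converging to $(x_0,u(x_0),D\varphi(x_0))$. A subsequence of the corresponding gradients converges to an element of $\partial H$, and Theorem \ref{thm:lipschitz} gives the inequality. The case of a minimum is the same.
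\end{proof}

For convex $H=H(p)$ this is the equation derived in \cite{ACJS}. Condition \eqref{eq:viscosity} is pointwise sharper, because no convex hull is taken. For instance, let $H(p)=\max\{|p_1|,|p_2|\}$, $p=(1,1)$ and $M=\left(\begin{smallmatrix}-1&2\\2&-1\end{smallmatrix}\right)$. Then $\A^*=-1$, whereas the maximum of $c\cdot Mc$ over $c\in\partial H(p)$ is $1/2$.

\subsection{Sharpness of the assumptions}

\begin{proposition}\label{prop:sharp}
Let $n=m=1$ and $\sigma=1$.
\begin{enumerate}[\rm(a)]
\item For each $\alpha\in(0,1)$ there is a Hamiltonian $H(x,p)$ of class $C^{0,\alpha}_{\rm loc}$, convex in $p$ and differentiable almost everywhere, which has an absolute minimizer violating \eqref{eq:viscosity}.
\item There is a polynomial $H(p)$, not quasiconvex, which has an absolute minimizer violating \eqref{eq:viscosity}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\gamma\in C^{0,\alpha}([0,1])$ be the Cantor function of a self-similar Cantor set of dimension $\alpha$. On $\Omega=(0,1)$ set
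\[
H(x,p)=(p-\gamma(x))^2,\qquad u(x)=x+\int_0^x\gamma(s)\,ds.
\]
If a competitor $v$ agrees with $u$ at the endpoints of an interval, then $v'-\gamma$ has mean value $1$ on that interval. Since $H(x,u')\equiv1$, $u$ is an absolute minimizer.

As $\gamma$ is locally constant outside a closed null set, $\A=4(p-\gamma(x))^2M$ almost everywhere. The function $u$ is convex and not affine. If $l$ is its chord over $[0,1]$ and $M>0$ is small, then $\varphi(x)=l(x)+\frac M2x(x-1)$ agrees with $u$ at both endpoints and exceeds it somewhere. Hence $u-\varphi$ has an interior minimum. At that point $\varphi'=u'=1+\gamma$, so $\A_*=4M>0$.

(b) Let $H(p)=(p^2-1)^2$. The function $u(x)=|x|$ has zero energy, so it is an absolute minimizer. It is touched from below at $0$ by $\varphi(x)=x/2+x^2$, and there $\A=2H'(1/2)^2>0$.
\end{proof}

\subsection{Further remarks}

\begin{itemize}
\item[--] The competitors used at a local maximum lie below $u$ on $V$. Thus absolute subminimizers, in the terminology of \cite{ACJS}, satisfy the first line of \eqref{eq:viscosity}, and absolute superminimizers satisfy the second.
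\item[--] Absolute minimizers with prescribed boundary values are known to exist for wide classes of quasiconvex Hamiltonians, without differentiability assumptions \cite{BJW,CDP}. Whenever such a Hamiltonian is locally Lipschitz, Theorem \ref{thm:lipschitz} provides a viscosity solution of the Dirichlet problem for \eqref{eq:aronsson}.
\item[--] The converse of our theorems is false at this level of generality. Already for $H=\frac12|p|^2-z$ there are viscosity solutions of \eqref{eq:aronsson} which are not absolute minimizers, see \cite{Yu1,Yu2}.
\end{itemize}

\section*{Appendix}

We collect the classical facts used in Section 3.2.

\begin{proposition}\label{prop:classical}\leavevmode
\begin{enumerate}[\rm(a)]
\item {\rm(Alexandrov; \cite[Theorem 14.25]{Villani})} Let $F:\R^n\to\R$ be convex. At almost every $q$, $F$ is differentiable and there is a symmetric nonnegative matrix $N$ such that, as $\eta\to0$,
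\[
F(q+\eta)=F(q)+DF(q)\cdot\eta+\tfrac12\,\eta\cdot N\eta+o(|\eta|^2),\qquad
\sup_{v\in\partial F(q+\eta)}|v-DF(q)-N\eta|=o(|\eta|).
\]
\item {\rm(Stepanov; \cite[3.1.9]{Federer})} A real function $h$ on an open subset of $\R^n$ is differentiable at almost every point $q$ at which $\limsup_{\eta\to0}|h(q+\eta)-h(q)|/|\eta|<\infty$.
\item {\rm(Clarke; \cite[Theorem 2.5.1]{Clarke})} Let $\Gamma$ be Lipschitz near $\zeta\in\R^d$, and let $\mathcal N$ be a null set outside which $\Gamma$ is differentiable. Then $\partial\Gamma(\zeta)$ is the convex hull of the limits of $D\Gamma(\zeta_j)$ along the sequences $\zeta_j\to\zeta$ with $\zeta_j\notin\mathcal N$. In particular, this convex hull contains $D^+\Gamma(\zeta)$.
\item {\rm(Stability; \cite[Lemmas 4.2 and 6.1]{CIL})} Let $\Phi:\R^d\to\R$ be continuous. A locally uniform limit of continuous viscosity subsolutions of $\Phi(D\Gamma)\leqslant0$ is a viscosity subsolution. So is the supremum of a family of continuous viscosity subsolutions, provided that it is finite and continuous.
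\end{enumerate}
\end{proposition}

\end{document}
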